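# Finite presentations and their higher analogues for subalgebras over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B\subseteq A$ be associative algebras over a commutative ring $K$. Mayr and Ruškuc proved that if $K$ is Noetherian and $A/B$ is a finitely generated $K$-module, then $A$ is finitely presented if and only if $B$ is. We remove the Noetherian hypothesis, find the optimal condition on $A/B$, and extend the theorem to all the higher finiteness properties $\mathrm F_n$. The main tool is a theorem that transfers $\mathrm F_n$ along bimodules. It also applies to subalgebras of infinite co-rank. Finally, we answer both questions posed by Mayr and Ruškuc.

## 1. Introduction

Throughout, $K$ is a commutative ring, algebras are associative $K$-algebras, and $\otimes=\otimes_K$. Algebras and subalgebras are unital unless stated otherwise. An algebra $R$ without identity is treated through $R^1=K\oplus R$, which is finitely generated, or finitely presented, exactly when $R$ is. Since $A^1/B^1=A/B$, Theorem A below also covers algebras without identity.

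### Previous results

Lewin [L1] proved that finite generation passes to subrings of finite index. Lewin [L2] and Voden [V] proved that, over a field, finite presentability passes to subalgebras of finite codimension. The strongest results of this kind that we know are those of Mayr and Ruškuc.

- If $K$ is Noetherian and $A/B$ is a finitely generated $K$-module, then $A$ is finitely presented if and only if $B$ is [MR, Theorem 1.1].
- For any $K$, if $A/B$ is a finitely presented $K$-module, then $A$ is finitely generated if and only if $B$ is [MR, Theorem 1.5]. The corresponding statement for finite presentability is false [MR, Example 6.2].

There are separate results for other constructions. Noncommutative versions of the Artin–Tate lemma [AT] give finite generation of certain subalgebras and fixed rings [MS1, Lo]. Finite generation [MS2] and finite presentability [AA, PS] are Morita invariant. Lauritzen and Thomsen [LT, Lemma 6.2] showed that the homological property bi-$\mathrm{FP}_n$ passes to division subalgebras of finite index in a division algebra.

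### New results

A module is of type $\mathrm{FP}_n$ if it has a free resolution that is finitely generated in degrees $0,\dots,n$.

A *dga* is a differential graded algebra in degrees $\ge0$, with differential of degree $-1$. Ordinary algebras are dgas in degree $0$. A *finite cell* dga is one that is free, as a graded algebra, on finitely many homogeneous generators. A chain map is *$m$-connected* if its mapping cone has no homology in degrees $\le m$.

**Definition.** A dga $R$ is of *type $\mathrm F_n$*, for $n\ge1$, if there is an $(n-1)$-connected homomorphism from a finite cell dga to $R$. It is of type $\mathrm F_\infty$ if it is of type $\mathrm F_n$ for all $n$.

For an ordinary algebra, **$\mathrm F_1$ means finitely generated and $\mathrm F_2$ means finitely presented**: the generators of degree $1$ correspond to the relations. Type $\mathrm F_3$ also asks for finitely many relations among the relations, and so on. If the algebra is free as a $K$-module and $n\ge2$, then $\mathrm F_n$ is equivalent to being finitely presented and bi-$\mathrm{FP}_n$ (Proposition 5).

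**Theorem A.** *Let $K$ be any commutative ring, let $B\subseteq A$ be $K$-algebras, and let $n\ge1$.*

(a) *If $A$ is of type $\mathrm F_n$ and the $K$-module $A/B$ is $\mathrm{FP}_n$, then $B$ is of type $\mathrm F_n$.*

(b) *If $B$ is of type $\mathrm F_n$ and the $K$-module $A/B$ is $\mathrm{FP}_{n-1}$, then $A$ is of type $\mathrm F_n$.*

(c) *Both conditions on $A/B$ are optimal. If a finitely generated $K$-module $Q$ is not $\mathrm{FP}_n$ (respectively, not $\mathrm{FP}_{n-1}$), then type $\mathrm F_n$ fails to pass from $A$ to $B$ (respectively, from $B$ to $A$) for some pair with $A/B\cong Q$.*

The two theorems of [MR] are the case $n=1$ and the case $n=2$ with $K$ Noetherian. To our knowledge the case $n=2$ is new for non-Noetherian $K$, and the cases $n\ge3$ are new even over a field.

In particular, finite presentability is preserved in both directions whenever $A/B$ is $\mathrm{FP}_2$. It is preserved for all pairs with $A/B$ finitely presented if and only if $K$ is coherent.

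The next theorem requires no finiteness over $K$. Call a left $R$-module $M$ a *weak generator* if $\operatorname{Hom}_R(M,Z)\ne0$ for every left module $Z\neq0$.

**Theorem B.** *Let $B,A_1,\dots,A_r$ be algebras, and let $M_j$ be a $(B,A_j)$-bimodule for each $j$. Suppose that*

1. *each $A_j$ is of type $\mathrm F_n$;*
2. *each $M_j$ is $\mathrm{FP}_n$ over $B$ and $\mathrm{FP}_{n-1}$ over $A_j$;*
3. *$M_1\oplus\dots\oplus M_r$ is a weak generator over $B$.*

*Then $B$ is of type $\mathrm F_n$. The same holds for dgas and nonnegatively graded dg bimodules, with condition 3 imposed on $H_0$.*

Condition 3 cannot be omitted: take $K$ a field, $B=K[x]_{(x)}$ and $A_1=M_1=K$.

**Corollary C.**

(a) *Suppose a homomorphism $B\to A$ makes $A$ a weak generator of type $\mathrm{FP}_n$ as a left $B$-module. Then $A$ is of type $\mathrm F_n$ if and only if $B$ is. The weak generator condition holds, for example, if $B$ is a direct summand of this module.*

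(b) *Type $\mathrm F_n$ is invariant under $K$-linear Morita equivalence.*

(c) *Let $G$ be a finite group of automorphisms of a left Noetherian algebra $A$, with $|G|$ invertible in $A$. Then $A$ is of type $\mathrm F_n$ if and only if $A^G$ is.*

(d) *Let $A\to C$ and $D\to C$ be homomorphisms, the first surjective. Suppose $C$ is $\mathrm{FP}_n$ as a left module over $A$ and over $D$. Then $A\times_CD$ is of type $\mathrm F_n$ if and only if $A$ and $D$ are.*

Question 6.7 of [MR] asks whether a one- or two-sided ideal of a free ring that is finitely generated as a ring must be finitely presented. The answer is yes.

**Theorem D.** *Let $K$ be a Noetherian domain, $X$ a finite set, and $R\ne0$ a left ideal of the free algebra $T=K\langle X\rangle$. Regard $R$ as an algebra without identity. The following are equivalent:*

(a) *$R$ is a finitely generated algebra;*

(b) *$R$ is a finitely generated left ideal and $T/RT$ is a finitely generated $K$-module;*

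(c) *$R$ is of type $\mathrm F_\infty$, and in particular finitely presented.*

Such ideals can have infinite co-rank. An example is $Tx+T(1-x)y$ in $T=\mathbb Z\langle x,y\rangle$.

Question 6.6 of [MR], about arbitrary subrings, has a negative answer.

**Theorem E.** *No algorithm decides whether the subring generated by a given finite subset of a free ring is finitely presented.*

## 2. Preliminaries

All dg modules are bounded below. We write $\bar R=H_0R$ and $\bar M=H_0M$. The shift $M[1]$ raises degrees by one, and we suppress Koszul signs.

We call a dg module *free* if its underlying graded module has a homogeneous basis, and *finite free* if the basis is finite. Filtering by the degrees of the basis elements shows that free modules are semi-free. They therefore compute derived tensor products and maps in the derived category.

A dg module $M$ is $\mathrm{FP}_n$ if there is an $n$-connected map $P\to M$ with $P$ finite free. This property is invariant under quasi-isomorphism. For ordinary modules it is the usual notion, by (iii) below. Every nonnegatively graded module is $\mathrm{FP}_{-1}$. We recall the standard properties, with proofs.

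**Lemma 1.** *Let $R$ be a dga.*

(i) *Let $L\to M\to N\to L[1]$ be a distinguished triangle, for instance one given by a short exact sequence.*

- *If $L$ is $\mathrm{FP}_{n-1}$ and $M$ is $\mathrm{FP}_n$, then $N$ is $\mathrm{FP}_n$.*
- *If $L$ and $N$ are $\mathrm{FP}_n$, then so is $M$.*
- *If $M$ is $\mathrm{FP}_{n-1}$ and $N$ is $\mathrm{FP}_n$, then $L$ is $\mathrm{FP}_{n-1}$.*

(ii) *If $M$ is $\mathrm{FP}_n$ and $H_iM=0$ for $i<n$, then $H_nM$ is finitely generated over $\bar R$.*

(iii) *If $M$ is $\mathrm{FP}_n$ and $H_iM=0$ for $i<c$, then $M$ has a free resolution with basis in degrees $\ge c$ and with finitely many basis elements in degrees $\le n$. Direct summands of $M$ are $\mathrm{FP}_n$.*

*Now let $R\to S$ be a homomorphism of dgas and $N$ a dg $S$-module.*

(iv) *If $N$ is $\mathrm{FP}_n$ over $S$, $H_iN=0$ for $i<c$, and $S$ is $\mathrm{FP}_{n-c}$ over $R$, then $N$ is $\mathrm{FP}_n$ over $R$.*

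(v) *If $N$ is nonnegatively graded and $\mathrm{FP}_n$ over $R$, and $S$ is $\mathrm{FP}_{n-1}$ over $R$, then $N$ is $\mathrm{FP}_n$ over $S$.*

*Proof.* (i) By rotation it suffices to prove the first statement. Take an $(n-1)$-connected map $P\to L$ and an $n$-connected map $P'\to M$, with $P,P'$ finite free. We may discard the basis elements of $P$ of degree $\ge n$. Then every map from $P$ to the cone of $P'\to M$ is null-homotopic, so $P\to M$ lifts to $P'$ up to homotopy. The induced map $\operatorname{cone}(P\to P')\to N$ is $n$-connected.

(ii) Let $P\to M$ be $n$-connected with $P$ finite free, and put $H=H_nM$. Truncation gives a map $M\to H[n]$ in the derived category. The quotients $H/H'$, with $H'$ finitely generated, have direct limit zero. Since $P$ is finite free, the composite $P\to M\to(H/H')[n]$ vanishes for some $H'$. Then $M\to(H/H')[n]$ factors through the cone of $P\to M$, so it is zero on $H_n$. Hence $H=H'$.

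(iii) Start with $P=0$ and $j=c$. Given a $(j-1)$-connected map $P\to M$, adjoin basis elements of degree $j$ that kill generators of $H_j$ of the cone. The new map is $j$-connected. For $j\le n$ finitely many elements suffice, by (i) and (ii). If $M=M'\oplus M''$, run this construction on both summands at once. The modules to be killed are summands of finitely generated modules.

(iv) By (iii) there is an $n$-connected map $P\to N$ in which $P$ is a finite iterated extension of modules $S[i]$ with $i\ge c$. Each of these is $\mathrm{FP}_n$ over $R$, and hence so are $P$ and $N$.

(v) Run the construction in (iii) over $S$, with $c=0$. At each stage $j\le n$, the module $P$ is $\mathrm{FP}_{n-1}$ over $R$, so the cone is $\mathrm{FP}_n$ over $R$. Its $H_j$ is finitely generated over $\bar R$, and hence over $\bar S$. ∎

Part (i) of the next lemma is a dg analogue of a familiar fact about bimodule resolutions; compare [LT, Lemma 4.1].

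**Lemma 2.**

(i) *Let $E$ be a finite cell dga and $R$ any dga. A dg $E\otimes R$-module that is $\mathrm{FP}_n$ over $R$ is $\mathrm{FP}_n$ over $E\otimes R$.*

(ii) *Let $B$ be of type $\mathrm F_n$ and let $j\le n$. A nonnegatively graded left or right $B$-module that is $\mathrm{FP}_j$ over $K$ is $\mathrm{FP}_j$ over $B$.*

*Proof.* (i) Call the module $M$. Since $E$ is a nonnegative complex of free $K$-modules, $E\otimes-$ preserves $n$-connected maps. So $E\otimes M$, with $E$ acting on the first factor, is $\mathrm{FP}_n$ over $E\otimes R$.

List the free generators $v_1,\dots,v_s$ of $E$ in order of nondecreasing degree. The standard bimodule resolution of a free algebra, tensored with $M$, is an exact sequence of graded modules
$$0\to\bigoplus_{i=1}^s(E\otimes M)[|v_i|]\xrightarrow{\ \delta\ }E\otimes M\to M\to0, \tag{1}$$
where $\delta(e\otimes m)=ev_i\otimes m-e\otimes v_im$ on the $i$-th summand. Since $dv_i$ involves only earlier generators, the image of the first $i$ summands is a dg submodule. The successive quotients are the dg modules $(E\otimes M)[|v_i|]$. Now apply Lemma 1(i).

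(ii) Let $E\to B$ be $(n-1)$-connected with $E$ finite cell. Then $B$ is $\mathrm{FP}_{n-1}$ over $E$ on either side. Apply (i) with $R=K$, and then Lemma 1(v). ∎

**Lemma 3.** *Let $R$ be an ordinary ring.*

(i) *If $M$ is a weak generator and $Y\otimes_RM=0$, then $Y=0$.*

(ii) *If a left ideal $I$ is a quotient of a direct sum of copies of $M$, then $M\oplus R/I$ is a weak generator.*

(iii) *Let $R=\varinjlim R_\alpha$ over a directed set with least element $0$, and let $M_0$ be a finitely presented $R_0$-module. If $R\otimes_{R_0}M_0$ is a weak generator over $R$, then $R_\alpha\otimes_{R_0}M_0$ is a weak generator over $R_\alpha$ for all large $\alpha$.*

*Proof.* (i) Put $Y^\vee=\operatorname{Hom}_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$. Then $\operatorname{Hom}_R(M,Y^\vee)=(Y\otimes_RM)^\vee=0$. So $Y^\vee=0$, and $Y=0$.

(ii) If $\operatorname{Hom}(M,Z)=0$, then $\operatorname{Hom}(I,Z)=0$. If also $\operatorname{Hom}(R/I,Z)=0$, then $Z=\operatorname{Hom}(R,Z)=0$.

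(iii) The conclusion at $\alpha$ says that $\operatorname{Hom}_{R_0}(M_0,Z)\neq0$ for every nonzero $R_\alpha$-module $Z$. So it persists as $\alpha$ grows. Suppose it fails for every $\alpha$, with witness $Z_\alpha\ne0$. Then
$$Z=\varinjlim_\alpha\ \prod_{\beta\ge\alpha}Z_\beta$$
is a nonzero $R$-module. The functor $\operatorname{Hom}_{R_0}(M_0,-)$ commutes with products and direct limits, so it vanishes on $Z$. This is a contradiction. ∎

## 3. The transfer theorem

As in Wall's treatment of CW complexes [W], we attach cells one degree at a time. The next lemma shows how a bimodule detects which cells are needed.

**Lemma 4.** *Let $f:E\to B$ be an $m$-connected homomorphism of dgas, with $E$ finite cell and $m\ge0$. Let $C$ be its cone, and consider the $\bar E$-bimodule $Y=H_{m+1}C$.*

(i) *If $Y$ is a finitely generated bimodule, then $f$ can be made $(m+1)$-connected by adjoining finitely many free generators of degree $m+1$ to $E$.*

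(ii) *Let $A$ be a dga that is $K$-free in each degree. Let $M$ be a nonnegatively graded $(B,A)$-bimodule that is $\mathrm{FP}_{m+1}$ over $A$. Then $M$ is $\mathrm{FP}_{m+1}$ over $B\otimes A^{\rm op}$. If it is $\mathrm{FP}_{m+2}$ over $B\otimes A^{\rm op}$, then $Y\otimes_{\bar E}\bar M$ is a finitely generated $(\bar E,\bar A)$-bimodule.*

*Proof.* (i) A generator of $Y$ is represented by a cycle $z\in E_m$ and an element $b\in B_{m+1}$ with $db=f(z)$. For each generator adjoin $v$ with $dv=z$ and $f(v)=b$. The new cone $C'$ agrees with $C$ in degrees $\le m+1$, so $H_iC\to H_iC'$ is onto for $i\le m+1$. For $i=m+1$ this map of bimodules kills the chosen generators. Hence $H_iC'=0$ for $i\le m+1$.

(ii) By Lemma 2(i), $M$ is $\mathrm{FP}_{m+1}$ over $E\otimes A^{\rm op}$. Choose a nonnegatively graded free resolution $P\to M$ over this dga, with finitely many basis elements in degrees $\le m+1$. Then $B\otimes_EP$ is $\mathrm{FP}_{m+1}$ over $B\otimes A^{\rm op}$. Consider
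$$P\longrightarrow B\otimes_EP\xrightarrow{\ \mu\ }M,$$
and let $G$ be the cone of $\mu$. The composite is a quasi-isomorphism, and the first map has cone $C\otimes_EP$. Hence
$$G\simeq(C\otimes_EP)[1]$$
in the derived category of $(E,A)$-bimodules.

Since $A$ is $K$-free, $P$ is free over $E$, so $C\otimes_EP$ computes $C\otimes^{\mathbf L}_EM$. The usual formula for the lowest homology of a derived tensor product gives
$$H_iG=0\quad(i\le m+1),\qquad H_{m+2}G\cong Y\otimes_{\bar E}\bar M .$$
Thus $\mu$ is $(m+1)$-connected, which proves the first assertion.

If $M$ is $\mathrm{FP}_{m+2}$ over $B\otimes A^{\rm op}$, then so is $G$, by Lemma 1(i). By Lemma 1(ii), $H_{m+2}G$ is a finitely generated $(\bar B,\bar A)$-bimodule. Since $\bar E\to\bar B$ is onto, the second assertion follows. ∎

### Proof of Theorem B

We prove the dg statement. By Lemma 1(iv), we may replace each $A_j$ by a finite cell dga with an $(n-1)$-connected map to $A_j$. So assume that the $A_j$ are finite cell.

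We write $(M,A)$ for any one of the pairs $(M_j,A_j)$. Every choice below is made for all $r$ pairs at once.

By Lemma 1(iii), $\bar M$ is finitely presented over $\bar B$ and finitely generated over $\bar A$. Choose elements $m_1,\dots,m_k$ that generate it on each side. Fix a finite matrix $\rho$ of defining relations for the left $\bar B$-module $\bar M$ on these generators. Fix a finite presentation of the algebra $\bar A$, with generating set $X$, and write
$$m_ix=\sum_lc^x_{il}m_l\qquad(x\in X,\ c^x_{il}\in\bar B). \tag{2}$$

**Step 1: $\bar B$ is finitely generated.** Following Artin and Tate, consider the finitely generated subalgebras $S\subseteq\bar B$ that contain the entries of $\rho$ and all $c^x_{il}$. Let $M_S$ be the $S$-module presented by $\rho$, so that $\bar B\otimes_SM_S=\bar M$. By Lemma 3(iii), we can choose $S$ so that $\bigoplus_j(M_j)_S$ is a weak generator over $S$.

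The image of $M_S\to\bar M$ is $\sum_i Sm_i$. By (2) it is a right $\bar A$-submodule, so it is all of $\bar M$. Therefore the cokernel $(\bar B/S)\otimes_SM_S$ is zero. Lemma 3(i) gives $\bar B=S$.

This proves the case $n=1$. Assume from now on that $n\ge2$, so that $\bar M$ is also finitely presented over $\bar A$.

**Step 2: there is a surjection $S\to\bar B$, with $S$ finitely presented, such that $\bigoplus_j\bar M_j$ is a weak generator over $S$.**

Write $\bar B=K\langle U\rangle/J$ with $U$ finite, and lift $\rho$ and the $c^x_{il}$ to $K\langle U\rangle$. Let $S$ run through the quotients of $K\langle U\rangle$ by finitely generated ideals contained in $J$. Let $M_S$ be the $S$-module with generators $e_1,\dots,e_k$ and relation matrix $\rho$. Then $\bar B=\varinjlim S$ and $\bar M=\varinjlim M_S$.

We impose four conditions in turn. Each consists of finitely many equations in $M_S$ that hold in the limit, so each holds for all sufficiently large $S$.

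1. For $x\in X$, the assignment $e_i\mapsto\sum_lc^x_{il}e_l$ respects the relations $\rho$. It then defines an $S$-endomorphism of $M_S$.
2. These endomorphisms, written on the right, satisfy the defining relations of $\bar A$. It suffices to check this on the $e_i$. Now $M_S$ is an $(S,\bar A)$-bimodule, and the transition maps and $p:M_S\to\bar M$ are $\bar A$-linear.
3. The $e_i$ satisfy a finite set of defining relations of the right $\bar A$-module $\bar M$ on the generators $m_i$. This gives an $\bar A$-linear map $\sigma:\bar M\to M_S$ with $\sigma(m_i)=e_i$, and hence $p\sigma=\mathrm{id}$.
4. We have $ue_i=\sigma(um_i)$ for all $u\in U$ and all $i$.

By the last condition, $\sigma(\bar M)=\sum_ie_i\bar A$ is an $S$-submodule. It contains the $e_i$, so $\sigma$ is onto. Thus $p$ is an isomorphism of $S$-modules for all large $S$. Lemma 3(iii) now gives the claim.

**Step 3: induction.** Realize $S$ as $\bar E$ for a finite cell dga $E$ with generators in degrees $0$ and $1$. Lift $S\to\bar B$ to a homomorphism $E\to B$. This proves the case $m=0$ of the following statement.

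> There is an $m$-connected homomorphism $E\to B$, with $E$ finite cell, such that $\bigoplus_j\bar M_j$ is a weak generator over $\bar E$.

Suppose the statement holds for some $m\le n-2$, and let $Y$ be as in Lemma 4. Since $A^{\rm op}$ is finite cell and $M$ is $\mathrm{FP}_n$ over $B$, Lemma 2(i) shows that $M$ is $\mathrm{FP}_n$ over $B\otimes A^{\rm op}$. Also $M$ is $\mathrm{FP}_{m+1}$ over $A$. By Lemma 4(ii), each $Y\otimes_{\bar E}\bar M_j$ is a finitely generated bimodule.

Write finitely many generators of these bimodules as sums of pure tensors. Let $Y'\subseteq Y$ be the sub-bimodule generated by the left factors that occur. Then $(Y/Y')\otimes_{\bar E}\bar M_j=0$ for all $j$, so $Y=Y'$ by Lemma 3(i).

Lemma 4(i) now gives an $(m+1)$-connected map $E'\to B$ with $E'$ finite cell. The weak generator property persists because $\bar E'$ is a quotient of $\bar E$. We thus reach $m=n-1$, so $B$ is of type $\mathrm F_n$. ∎

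### Consequences

Apply Theorem B to the $(A,B)$-bimodule $A$, or to its counterpart for the opposite algebras. This gives:

> (∗) If $B\to A$ is a homomorphism, $B$ is of type $\mathrm F_n$, and $A$ is $\mathrm{FP}_{n-1}$ as a left or as a right $B$-module, then $A$ is of type $\mathrm F_n$.

*Proof of Corollary C.* For (a), use (∗) in one direction and the $(B,A)$-bimodule $A$ in the other. For (b), use an invertible bimodule, which is a finitely generated projective generator on each side.

In (c), averaging over $G$ makes $A^G$ a bimodule summand of $A$. In particular $A^G$ is left Noetherian. Under these hypotheses $A$ is a finitely generated left $A^G$-module, by Farkas and Snider [FS]. So (a) applies.

For (d), put $B=A\times_CD$ and $I=\ker(A\to C)$. Then $I$ is $\mathrm{FP}_{n-1}$ over $A$, and there are exact sequences of left $B$-modules
$$0\to I\to B\to D\to0,\qquad 0\to B\to A\oplus D\to C\to0 .$$
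Suppose $A$ is $\mathrm{FP}_{j-1}$ over $B$, where $0\le j\le n$. By Lemma 1(i) and (iv), we find successively that over $B$ the module $I$ is $\mathrm{FP}_{j-1}$, then $D$ is $\mathrm{FP}_j$, then $C$ is $\mathrm{FP}_j$, and then $A\oplus D$ is $\mathrm{FP}_j$. By induction, $A$ and $D$ are $\mathrm{FP}_n$ over $B$. Their sum is a weak generator by Lemma 3(ii). Apply Theorem B and (∗). ∎

An algebra $B$ is *bi-$\mathrm{FP}_n$* if it is $\mathrm{FP}_n$ over $B\otimes B^{\rm op}$. The following is the algebra analogue of Wall's criterion.

**Proposition 5.** *Let $B$ be an algebra that is free as a $K$-module, and let $n\ge2$. Then $B$ is of type $\mathrm F_n$ if and only if it is finitely presented and bi-$\mathrm{FP}_n$.*

*Proof.* Use Lemma 4 with $A=M=B$. The forward implication is the first assertion of (ii), with $m=n-1$. Conversely, a finite presentation gives a $1$-connected map $E\to B$ with $\bar E=B$. As long as $m+2\le n$, part (ii) shows that $Y$ is finitely generated, and part (i) increases $m$. ∎

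For example, let $S'\subseteq S$ be finitely presented monoids with $S\setminus S'$ finite. Theorem A shows that $\mathbb ZS$ is bi-$\mathrm{FP}_n$ if and only if $\mathbb ZS'$ is. The one-sided property $\mathrm{FP}_n$ is known not to pass to subsemigroups with finite complement; see [CM].

## 4. Proof of Theorem A

### Part (b)

By Lemma 2(ii), $A/B$ is $\mathrm{FP}_{n-1}$ as a left $B$-module. Hence so is $A$, and (∗) applies.

### Part (a)

We use one elementary fact from [MR, Lemma 2.1], which goes back to Lewin. *If $B'\subseteq A'$ are algebras over a Noetherian ring $k$ and $A'/B'$ is a finitely generated $k$-module, then $B'$ contains an ideal $I'$ of $A'$ such that $A'/I'$ is a finitely generated $k$-module.*

Put $Q=A/B$. Choose an $(n-1)$-connected homomorphism $f:\mathcal A\to A$ with $\mathcal A$ finite cell. It is surjective. Let $\mathcal B=f^{-1}(B)$. The surjection $\mathcal B\to B$ has the same kernel as $f$, so it too is $(n-1)$-connected. It therefore suffices to prove that $\mathcal B$ is of type $\mathrm F_n$.

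Write $\mathcal A_0=K\langle X\rangle$, and let $\lambda:\mathcal A_0\to Q$ be the natural map. Then $\mathcal B_0=\ker\lambda$, and $\mathcal B_i=\mathcal A_i$ for $i>0$.

**Step 1: a Noetherian ring of definition.** Choose $a_0=1,a_1,\dots,a_s\in A$ whose images $q_i$ span $Q$. Then $A=\sum_iBa_i$, so we can write
$$a_if(x)=\sum_lb^x_{il}a_l\qquad(x\in X,\ b^x_{il}\in B).$$
Choose a finitely generated subring $k\subseteq K$ large enough that

- the differentials of the generators of $\mathcal A$ have coefficients in $k$, and
- $Q'=\sum_ikq_i$ is stable under left multiplication by the finitely many elements $b^x_{il}$.

The ring $k$ is Noetherian. We have $\mathcal A=K\otimes_k\mathcal A'$, where $\mathcal A'$ is the $k$-span of the monomials. For a word in $X$,
$$\lambda(x_1\cdots x_t)=\sum_{l_1,\dots,l_t} b^{x_1}_{0l_1}b^{x_2}_{l_1l_2}\cdots b^{x_t}_{l_{t-1}l_t}\,q_{l_t}\in Q'.$$
Hence the quotient of $\mathcal A'_0$ by its subalgebra $\mathcal A'_0\cap\mathcal B_0$ embeds in $Q'$, and so it is finitely generated over $k$. By the quoted fact, $\mathcal A'_0$ has an ideal $I'\subseteq\mathcal B_0$ with $\mathcal A'_0/I'$ finitely generated over $k$. The ideal $d\mathcal A'_1$ also lies in $\mathcal B_0$, so we may enlarge $I'$ to contain it.

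**Step 2: two auxiliary dgas.** Adjoin to $\mathcal A'$ free generators of degree $1$ that kill $I'$, then generators of degree $2$ that kill $H_1$, and so on. Infinitely many generators are allowed. We obtain a dga $\mathcal C'\supseteq\mathcal A'$ over $k$, with $\mathcal C'_0=\mathcal A'_0$, whose underlying complex is a $k$-free resolution of $\mathcal A'_0/I'$.

As $k$ is Noetherian, this complex is homotopy equivalent to a resolution by finitely generated free modules. Consequently
$$\mathcal C=K\otimes_k\mathcal C'\ \supseteq\ \mathcal A$$
is $\mathrm{FP}_\infty$ as a complex of $K$-modules. It may have homology in positive degrees.

We have $\mathcal C_0=\mathcal A_0$ and $d\mathcal C_1=KI'\subseteq\mathcal B_0$. Therefore
$$\mathcal D=\mathcal B_0\oplus\mathcal C_1\oplus\mathcal C_2\oplus\cdots$$
is a dg subalgebra of $\mathcal C$ containing $\mathcal B$. The inclusions induce isomorphisms of left dg $\mathcal B$-modules
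$$\mathcal A/\mathcal B\cong\mathcal C/\mathcal D,\qquad \mathcal D/\mathcal B\cong\mathcal C/\mathcal A. \tag{3}$$
As a complex, $\mathcal C/\mathcal D$ is $Q$ in degree $0$. We deduce three facts.

- $\mathcal D$ is $\mathrm{FP}_{n-1}$ over $K$, by Lemma 1(i).
- $\mathcal C/\mathcal D$ is $\mathrm{FP}_n$ over $\mathcal D$, by Lemma 1(v) applied to $K\to\mathcal D$.
- $\mathcal C/\mathcal A$ is $\mathrm{FP}_\infty$ over $\mathcal A$, because $\mathcal C$ is, by Lemma 2(i). Moreover, $\mathcal C/\mathcal A$ is concentrated in degrees $\ge1$.

**Step 3: $\mathcal A$ and $\mathcal D$ are $\mathrm{FP}_n$ as left $\mathcal B$-modules.** Let $0\le j\le n$, and suppose that $\mathcal A$ is $\mathrm{FP}_{j-1}$ over $\mathcal B$. This is automatic for $j=0$.

Apply Lemma 1(iv) to $\mathcal B\to\mathcal A$ with $c=1$. It shows that $\mathcal C/\mathcal A$ is $\mathrm{FP}_j$ over $\mathcal B$. By (3), so is $\mathcal D/\mathcal B$, and hence so is $\mathcal D$.

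Now apply Lemma 1(iv) to $\mathcal B\to\mathcal D$ with $c=0$. It shows that $\mathcal C/\mathcal D$ is $\mathrm{FP}_j$ over $\mathcal B$. By (3), so is $\mathcal A/\mathcal B$, and hence so is $\mathcal A$. This completes the induction.

**Step 4: transfer.** The ideal $I=d\mathcal C_1/d\mathcal A_1$ of $\bar{\mathcal A}$ lies in the subalgebra $\bar{\mathcal B}$, and $\bar{\mathcal D}=\bar{\mathcal B}/I$. As a left module, $I$ is a quotient of a direct sum of copies of $\bar{\mathcal A}$. By Lemma 3(ii), $\bar{\mathcal A}\oplus\bar{\mathcal D}$ is a weak generator over $\bar{\mathcal B}$.

Theorem B now applies to the $(\mathcal B,\mathcal A)$-bimodule $\mathcal A$ and the $(\mathcal B,K)$-bimodule $\mathcal D$. Hence $\mathcal B$ is of type $\mathrm F_n$.

### Part (c)

For a $K$-module $W$, let $S=K\oplus W$ with $W^2=0$. We claim that if $S$ is of type $\mathrm F_n$, then $W$ is $\mathrm{FP}_{n-1}$ over $K$.

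By Lemma 2(ii), $K=S/W$ is $\mathrm{FP}_n$ over $S$. So $W$ has a free $S$-resolution $P$ that is finitely generated in degrees $\le n-1$. The composite $P\to K\otimes_SP\to W$ is a quasi-isomorphism. Thus $W$ is a direct summand of $K\otimes_SP$ in the derived category of $K$. The claim follows from Lemma 1(iii).

If $Q$ is not $\mathrm{FP}_{n-1}$, take $B=K$ and $A=K\oplus Q$. Then $B$ is of type $\mathrm F_\infty$, and $A$ is not of type $\mathrm F_n$.

If $Q$ is not $\mathrm{FP}_n$, write $Q=V/W$ with $V$ finitely generated and free. Then $W$ is not $\mathrm{FP}_{n-1}$. The algebra $A=K\oplus V$ is of type $\mathrm F_\infty$ by (b), but its subalgebra $B=K\oplus W$ is not of type $\mathrm F_n$. ∎

## 5. Proof of Theorem D

We first recall why $T$ is left coherent, a known fact [CLL]. Let $N$ be a finitely presented $T$-module. For a finitely generated $K$-submodule $V\subseteq N$, put $V'=\{z\in V:Xz\subseteq V\}$. The map $\delta$ of (1) restricts to an injection $(T\otimes V')^X\to T\otimes V$. Its cokernel $N_V$ is $\mathrm{FP}_\infty$, since $K$ is Noetherian and $T$ is $K$-free. Now $N=\varinjlim N_V$, so $N$ is a direct summand of some $N_V$. Thus every finitely presented module is $\mathrm{FP}_\infty$, and $T$ is left coherent.

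The implication (c)⇒(a) is immediate.

**(a)⇒(b).** Algebra generators of $R$ generate it as a left ideal, and they span $R/R^2$ over $K$. By coherence, $R$ is a finitely presented $T$-module.

*We show that $R$ is a weak generator over $T$.* Let $Z\ne0$ be a $T$-module. Choose $\mathfrak p$ maximal among the annihilators in $K$ of nonzero elements of $Z$. Then $\mathfrak p$ is prime, and $Z'=\{z\in Z:\mathfrak pz=0\}$ is a nonzero submodule that is torsion-free over $K/\mathfrak p$. Let $\kappa$ be the fraction field of $K/\mathfrak p$.

Choose a valuation ring of the fraction field of $K$ that dominates $K_{\mathfrak p}$, with residue field $\kappa'\supseteq\kappa$. Among the nonzero coefficients of finitely many generators of $R$, let $c$ have least valuation. Dividing by $c$ and reducing gives a nonzero $T$-linear map $R\to\kappa'\langle X\rangle$.

The $\kappa$-span of its image is a nonzero submodule of a free $\kappa\langle X\rangle$-module. Submodules of free modules over a free algebra over a field are free [Co]. So this span maps nontrivially to $\kappa\otimes Z'$, and we obtain a nonzero map $R\to\kappa\otimes Z'$. Since $R$ is finitely generated, clearing denominators gives a nonzero map $R\to Z'$, as required.

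Put $C=T/RT$ and $N=C\otimes_TR=R/R^2$. Then $N$ is a finitely presented weak generator over $C$, and it is finitely generated over $K$. Let $L$ be the directed union of the left ideals of $C$ that are finitely generated over $K$.

Suppose $L\ne C$. Then there is a nonzero map $N\to C/L$. By finite presentation it lifts to $N\to C/L'$, for some left ideal $L'$ that is finitely generated over $K$. The preimage in $C$ of the image of this lift is again such a left ideal, so it lies in $L$. Then $N\to C/L$ is zero, a contradiction. Thus $1\in L$, and $C$ is finitely generated over $K$.

**(b)⇒(c).** Put $B=R^1$, with its natural map to $T$. We prove by induction on $j\ge-1$ that every finitely presented $T$-module is $\mathrm{FP}_j$ over $B$. The case $j=-1$ is automatic.

Assume the statement for $j-1$. Then $R$ is $\mathrm{FP}_{j-1}$ over $B$, so $K=B/R$ is $\mathrm{FP}_j$ over $B$. By Lemma 1(iv), so is every finitely generated $K$-module on which $R$ acts as zero.

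Let $N$ be a finitely presented $T$-module. The $T$-module $N/RN$ is finitely generated over $T/RT$, and hence over $K$. By Lemma 2 it is finitely presented over $T$, so $RN$ is finitely generated over $T$. We may therefore choose $z_1,\dots,z_s\in N$ that span $N/RN$ over $K$ and satisfy $RN=\sum_iRz_i$. They define a surjection $B^s\to N$. Let $N'$ be its kernel.

The submodule $N'\cap R^s$ is the kernel of the $T$-linear map $R^s\to N$. It is finitely presented over $T$ by coherence, so it is $\mathrm{FP}_{j-1}$ over $B$. The quotient $N'/(N'\cap R^s)$ embeds in $K^s$, so it is $\mathrm{FP}_j$ over $B$. Hence $N'$ is $\mathrm{FP}_{j-1}$ and $N$ is $\mathrm{FP}_j$. This completes the induction.

Thus $T$ and $K$ are $\mathrm{FP}_\infty$ over $B$. Their sum is a weak generator, by Lemma 3(ii) with $I=R$. Apply Theorem B to the $(B,T)$-bimodule $T$ and the $(B,K)$-bimodule $K$. ∎

This answers [MR, Question 6.7]. A left ideal of the free ring without identity is also a left ideal of $T$, and right ideals are handled by symmetry. If $X$ is infinite, no nonzero one-sided ideal is finitely generated as a ring, because its elements involve every variable.

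## 6. Proof of Theorem E

Umirbaev [U] proved related undecidability results for subalgebras of free algebras. We combine Paterson's matrix encoding of the Post correspondence problem [P] with a variant of a well-known submonoid of a free monoid that is not finitely presented (see [IM, §7]).

Given pairs of words $(g_i,h_i)$, it is undecidable whether
$$g_1g_{i_1}\cdots g_{i_l}=h_1h_{i_1}\cdots h_{i_l}$$
for some $l\ge0$ and some indices. This is the modified Post correspondence problem. Read a word $g$ as an integer $[g]$ written in a base $b$ with nonzero digits. Define integer matrices $M_i$ by
$$(p,q,r)M_i=(b^{|g_i|}p+[g_i]r,\ b^{|h_i|}q+[h_i]r,\ r).$$
Put $u=([g_1],[h_1],1)$ and $v=(1,-1,0)^{\mathsf T}$. The problem then asks whether $uM_{i_1}\cdots M_{i_l}v=0$ for some indices. Add the identity matrix to the list. If there is a solution, there are now solutions of every large length.

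**A tensor encoding.** Let $V=\mathbb Z^3\oplus\bigoplus_i\mathbb Zx_i\oplus\bigoplus_i\mathbb Zy_i$. Define three subgroups:

- $W\subseteq V\otimes V$ is spanned by all $x_i\otimes x_j$, all $y_i\otimes y_j$, and all $\xi\otimes x_i+y_i\otimes\xi M_i$ with $\xi\in\mathbb Z^3$;
- $U\subseteq V$ is spanned by $u$ and the $y_i$;
- $U'\subseteq V$ is spanned by the $x_i$ and all $\xi\in\mathbb Z^3$ with $\xi v=0$.

For $l\ge1$, let $Z_l\subseteq V^{\otimes(l+1)}$ be the intersection of $U\otimes V^{\otimes l}$, of $V^{\otimes l}\otimes U'$, and of all $V^{\otimes p}\otimes W\otimes V^{\otimes(l-1-p)}$.

These conditions allow only monomials of the shape $y\cdots y\,\xi\,x\cdots x$. Comparing coefficients in adjacent positions shows that $Z_l$ consists of the sums of tensors
$$\sum_{p=0}^l y_{i_1}\cdots y_{i_p}\,(\xi M_{i_1}\cdots M_{i_p})\,x_{i_{p+1}}\cdots x_{i_l},$$
where $\xi\in\mathbb Zu$ and $\xi M_{i_1}\cdots M_{i_l}v=0$. Hence $Z_l\ne0$ exactly when there is a solution of length $l$.

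**The subring.** Take the free ring on two letters $s,t$ and bases of two copies $V_0,V_1$ of $V$. It is graded by words in $\{s,0,1,t\}$. Let $\Sigma$ be the union of bases of the six groups
$$\mathbb Zs,\quad sU\subseteq sV_0,\quad W\subseteq V_0V_1,\quad W\subseteq V_1V_0,\quad U't\subseteq V_1t,\quad\mathbb Zt .$$
Their degrees are $s,\ s0,\ 01,\ 10,\ 1t,\ t$. The set $\Sigma$ is computable from the given pairs. Let $\pi$ be the graded homomorphism from the free ring on $\Sigma$ onto the subring generated by $\Sigma$.

Every factorization of a word into these six words has a cut before each $s$ and after each $t$. Cutting there divides the word into pieces. The corresponding component of $\pi$ is the tensor product of its components for the pieces.

A piece without $s$ has at most one factorization, as one sees by reading from the left. The same holds for a piece without $t$, reading from the right. Two different factorizations of a piece $swt$ must begin with $s$ and $s0$ respectively. Their cuts then interleave, which forces $w=(01)^r$ with $r\ge1$.

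All the groups involved are free abelian, so tensor products preserve injections. Thus $\pi$ is injective on every piece other than the $s(01)^rt$. In degree $s(01)^rt$ its kernel is isomorphic to
$$W^{\otimes r}\cap\bigl(U\otimes W^{\otimes(r-1)}\otimes U'\bigr)=Z_{2r-1}.$$

If there is no solution, then $\pi$ is injective, so the subring is free of finite rank. If there is a solution, then $\ker\pi$ is nonzero in degree $s(01)^rt$ for all large $r$, but it is zero in every degree that is a proper factor of such a word. So $\ker\pi$ is not a finitely generated ideal. The subring is therefore finitely presented if and only if there is no solution. ∎
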